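\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}

\title{A short proof of quasi-polynomiality for parametric integer linear programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{52C07, 90C10, 90C31}
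\keywords{Parametric integer linear programming, quasi-polynomial, integer hull}

\begin{document}

\begin{abstract}
Let the data of a bounded integer linear program be integer polynomials in a parameter $t$. Shen proved that the $\ell^{\text{th}}$ largest objective value, counted with multiplicity, is an eventually quasi-polynomial function of $t$. We give a short proof that uses only base $t$ digits and linear algebra. When one of the $\ell$ best points and its slack vector are written in base $t$, the large digits correspond to linearly independent columns of a fixed matrix. Solving for these digits shows that the point is the value at $t$ of one of finitely many polynomial vectors. The argument gives a single period for all $\ell$ and all objective functions. It also reproves Shen's theorem on the vertices of the integer hull, which was conjectured by Calegari and Walker.
\end{abstract}

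\maketitle

\section{Introduction}

An integer linear program asks for the largest value of $\vc^{\intercal}\vx$ among the integer vectors $\vx$ with $A\vx\le\vb$. We are concerned with families of such programs in which the entries of $A$, $\vb$ and $\vc$ are integer polynomials evaluated at a positive integer $t$. Following Shen \cite{Shen}, we call such a family a parametric integer linear program (PILP). Its optimum need not be a polynomial in $t$: the largest $x$ with $0\le 2x\le t$ is $\lfloor t/2\rfloor$. The appropriate class of functions is the following.

\begin{definition}
A function $g$ of a positive integer $t$ is \emph{eventually quasi-polynomial} (EQP) with \emph{period} $d$ if, on each residue class modulo $d$, it agrees with a polynomial for all sufficiently large $t$. The constant $-\infty$ counts as a polynomial, and $d$ need not be minimal.
\end{definition}

The classical example is the number of lattice points in the $t^{\text{th}}$ dilate of a rational polytope, studied by Ehrhart \cite{Ehr}. Chen, Li, and Sam \cite{CLS} showed that the number of feasible points of any bounded PILP is EQP. Calegari and Walker \cite{CW} found the same behavior in the vertices of the convex hull of these points, for polytopes of size $O(t)$. Woods \cite{Woo} used generating functions to treat the optimum when $\vc$ is constant.

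We give a new proof of the main theorem of \cite{Shen}, which is Theorem 1.3 there. We write $u$ for the variable of a polynomial, to keep it apart from the integer $t$.

\begin{theorem}[General form]\label{GF}
Let $A\in\Z[u]^{m\times n}$, $\vb\in\Z[u]^m$ and $\vc\in\Z[u]^n$. Put
\[
R(t)=\{\vx\in\R^n \mid A(t)\vx\le\vb(t)\},\qquad L(t)=R(t)\cap\Z^n,
\]
and suppose that $R(t)$ is bounded for all sufficiently large $t$. List the numbers $\vc^{\intercal}(t)\vx$, one for each $\vx\in L(t)$, in weakly decreasing order. Let $f_\ell(t)$ be the $\ell^{\text{th}}$ entry of the list, or $-\infty$ if there is none.

Then $f_\ell$ is EQP for every positive integer $\ell$. Moreover, it has a period that depends only on $A$ and $\vb$.
\end{theorem}

\begin{remark}
The standard form ($\vx\ge\mathbf 0$, $A(t)\vx=\vb(t)$) and the canonical form ($\vx\ge\mathbf 0$, $A(t)\vx\le\vb(t)$) are special cases, since an equation is a pair of inequalities. The assertion about the period is not made in \cite{Shen}; it takes no extra work here.
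\end{remark}

Shen's proof first passes from general form through canonical form to standard form. It then uses the base $t$ method of \cite{CLS} to split the feasible set into disjoint pieces, each in bijection with the feasible set of a program with a constant matrix. These programs are handled by induction on the dimension, which involves slicing by hyperplanes near the boundary and reparametrizing the lattice in each slice. Bogart, Goodrick, and Woods \cite{BGW} later established EQP behavior for all families definable in one-parametric Presburger arithmetic. Their proof reduces to polyhedra and then invokes \cite{CLS,Shen,Woo}. Mansutti and Starchak \cite{MS} have since given a quantifier elimination procedure for that theory.

Our proof stays with the original program. It needs no bijection, no induction on the dimension, and no generating functions or quantifier elimination. It rests on one finiteness statement, which does not mention the objective function.

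\begin{definition}
A point $\vx\in L(t)$ is \emph{$\ell$-extreme} if there is no nonzero $\vw\in\Z^n$ such that $\vx+k\vw\in L(t)$ for all integers $k$ with $|k|\le\ell$.
\end{definition}

\begin{theorem}[Finitely many candidates]\label{FC}
Let $A$ and $\vb$ be as in Theorem \ref{GF}. There is a positive integer $d$ with the following property. For each $\ell$ there is a finite set $F_\ell\subset\frac1d\Z[u]^n$ such that, for all sufficiently large $t$, every $\ell$-extreme point of $L(t)$ equals $\vp(t)$ for some $\vp\in F_\ell$.
\end{theorem}

The ingredients have the following sources. Expanding in base $t$, and observing that only finitely many carry patterns occur, is due to Chen, Li, and Sam \cite[Lemma 3.2]{CLS}. Shen \cite[Proposition 4.1]{Shen} moves a point $\ell$ steps in a coordinate direction to show that the best points are near the boundary; we allow any lattice direction. The linear independence argument in Section \ref{S4} is an integer version of the textbook description of basic solutions of a linear program. For a constant matrix, reasoning of this kind goes back to Gomory's asymptotic theorem \cite{Gom}; see also \cite{CGST}. Our contribution is to apply it directly to the digits, where it replaces the reductions and the induction. None of these results is assumed below.

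Section \ref{S2} deduces Theorem \ref{GF} from Theorem \ref{FC}, which is proved in Sections \ref{S3} and \ref{S4}. Section \ref{S5} deduces the other main result of \cite{Shen}, on the convex hull of $L(t)$.

\subsection{Notation}
Throughout, $m$, $n$, $t$ and $\ell$ are positive integers, and $t\gg0$ abbreviates ``all sufficiently large $t$.'' Vectors are compared entry by entry. A vector is \emph{supported on} a set $J$ of indices if its entries outside $J$ vanish, and $\|\cdot\|$ is the maximum norm. We often use the fact that the sign of a rational function (positive, negative or zero) is constant for $t\gg0$.

\section{Proof that Theorem \ref{FC} implies Theorem \ref{GF}}\label{S2}

Let $d$ and $F_\ell$ be given by Theorem \ref{FC}. We begin by discarding the infeasible candidates.

\begin{lemma}\label{feas}
Fix $\ell$ and a residue class modulo $d$. There is a subset $F\subseteq F_\ell$ such that, for $t\gg0$ in this class, the points $\vp(t)$ with $\vp\in F$ are distinct, lie in $L(t)$, and include all $\ell$-extreme points of $L(t)$.
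\end{lemma}

\begin{proof}
Let $\vp\in F_\ell$. Since $d\vp$ has integer coefficients, whether $\vp(t)\in\Z^n$ depends only on $t$ modulo $d$. Each entry of $\vb(t)-A(t)\vp(t)$ has constant sign for $t\gg0$. So, within the class, the statement $\vp(t)\in L(t)$ is eventually true or eventually false. Let $F$ consist of the $\vp$ for which it is eventually true. Distinct polynomial vectors take distinct values for $t\gg0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GF}]
For fixed $t\gg0$, order $\Z^n$ by comparing the tuples $(\vc^{\intercal}(t)\vx,x_1,\dots,x_n)$ lexicographically. This order is total and invariant under translation. Suppose that $\vx\in L(t)$ is not $\ell$-extreme, and let $\vw$ witness this. Replacing $\vw$ by $-\vw$ if necessary, we may assume that $\vw$ is above $\mathbf 0$ in the order. Then $\vx+\vw,\dots,\vx+\ell\vw$ are $\ell$ points of $L(t)$ above $\vx$. Hence the top $\min(\ell,|L(t)|)$ points of $L(t)$ are all $\ell$-extreme.

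Now fix a residue class modulo $d$ and take $F$ from Lemma \ref{feas}. For $t\gg0$ in the class, the points $\vp(t)$ with $\vp\in F$ form a subset of $L(t)$ containing these top points. So $f_\ell(t)$ is the $\ell^{\text{th}}$ largest of the numbers $\vc^{\intercal}(t)\vp(t)$ with $\vp\in F$, or $-\infty$ if $|F|<\ell$. The values of finitely many polynomials are in a fixed order for $t\gg0$. Thus $f_\ell$ eventually agrees with a single polynomial on the class.
\end{proof}

\section{Digits and carries in base $t$}\label{S3}

The \emph{slack} of a point $\vx\in L(t)$ is the nonnegative integer vector $\vs=\vb(t)-A(t)\vx$. The following standard bound limits the number of digits of $\vx$ and $\vs$.

\begin{proposition}\label{bounded}
There is a positive integer $r$ such that $\|\vx\|<t^r$ and $\|\vs\|<t^r$ for $t\gg0$ and all $\vx\in L(t)$.
\end{proposition}

\begin{proof}
The point $\vx$ is a convex combination of vertices of the polytope $R(t)$. Each vertex is the unique solution of some $n$ of the equations $A(t)\vy=\vb(t)$. By Cramer's rule, each of its coordinates is a minor of the matrix $(A(t)\mid\vb(t))$ divided by a nonzero integer. So $\|\vx\|$ is bounded by a fixed polynomial in $t$, and therefore so is $\|\vs\|$.
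\end{proof}

Given $t\gg0$ and $\vx\in L(t)$, write each entry of $\vx$ and $\vs$ in base $t$, and replace the base by the variable $u$. (For a negative entry, negate the digits of its absolute value.) This gives the \emph{digit polynomials} $X\in\Z[u]^n$ and $S\in\Z[u]^m$ of $\vx$. They satisfy
\[
X(t)=\vx,\qquad S(t)=\vs.
\]
Their degrees are less than $r$, their coefficients have absolute value less than $t$, and the coefficients of $S$ are nonnegative. Let $D$ be $r$ plus the largest degree of an entry of $A$ or $\vb$.

\begin{proposition}\label{carry}
There is a finite set $\Gamma\subset\Z[u]^m$ of vectors of degree less than $D$ such that, for $t\gg0$ and all $\vx\in L(t)$, the digit polynomials satisfy
\begin{equation}\label{eq:carry}
AX+S=\vb+(t-u)C\qquad\text{for some } C\in\Gamma.
\end{equation}
\end{proposition}

\begin{proof}
The vector $E=AX+S-\vb\in\Z[u]^m$ has degree at most $D$ and vanishes at $u=t$. So $E=(t-u)C$ with $C\in\Z[u]^m$ of degree less than $D$. Let $E_j,C_j\in\Z^m$ be the coefficients of $u^j$ in $E$ and $C$. Then $\|E_j\|\le Bt$, where $B$ is $1$ plus the sum of the absolute values of all coefficients in $A$ and $\vb$. We have $C_j=(E_j+C_{j-1})/t$, with $C_{-1}=\mathbf 0$. For $t\ge2$ it follows successively that $\|C_j\|\le B+2B/t\le 2B$ for all $j$. This leaves finitely many choices of $C$, independent of $t$ and $\vx$.
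\end{proof}

\section{Proof of Theorem \ref{FC}}\label{S4}

We read \eqref{eq:carry} as a system of linear equations in the digits. Its matrix is constant, and its right side has degree at most one in $t$. A dependence among the columns of the large digits would let us move $\vx$ back and forth. So at an $\ell$-extreme point we can solve for the large digits in terms of the small ones.

By listing coefficients, identify the pairs $(X,S)\in\Q[u]^n\times\Q[u]^m$ of degree less than $r$ with vectors in $\Q^N$, where $N=r(n+m)$. In the same way, identify the elements of $\Q[u]^m$ of degree at most $D$ with vectors in $\Q^{m(D+1)}$. The linear map
\[
(X,S)\longmapsto AX+S
\]
is then given by an integer matrix $M$ that does not depend on $t$. For each $J\subseteq\{1,\dots,N\}$ we make one of the following choices, once and for all.
\begin{itemize}
\item If the columns of $M$ indexed by $J$ are linearly dependent, choose a nonzero integer vector $(W_J,V_J)\in\ker M$ supported on $J$. Since $V_J=-AW_J$, the polynomial vector $W_J$ is nonzero. Hence $W_J(t)\ne\mathbf 0$ for $t\gg0$.
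\item If these columns are linearly independent, choose a rational matrix $G_J$ such that $G_JM\vy=\vy$ for every $\vy\in\Q^N$ supported on $J$. (Take $G_\emptyset=0$.)
\end{itemize}
Let $H\ge1$ bound the absolute values of the coefficients of all the $(W_J,V_J)$, and let $d$ be a common denominator for the entries of all the $G_J$. Neither depends on $\ell$ or $t$.

\begin{proof}[Proof of Theorem \ref{FC}]
Take $t$ so large that Section \ref{S3} applies and every $W_J(t)$ is nonzero. Let $\vx$ be an $\ell$-extreme point of $L(t)$, and let $\vz=(X,S)\in\Z^N$ be its vector of digits. Put
\[
J=\{i : |z_i|\ge\ell H\}.
\]

We claim that the columns of $M$ indexed by $J$ are independent. Suppose not, and let $k$ be an integer with $|k|\le\ell$. Adding $kV_J$ to $S$ changes only coefficients that are at least $\ell H$, and changes them by at most $\ell H$. So $S+kV_J$ has nonnegative coefficients, and
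\[
\vb(t)-A(t)\bigl(\vx+kW_J(t)\bigr)=S(t)+kV_J(t)\ge\mathbf 0 .
\]
Thus $\vx+kW_J(t)\in L(t)$ for all such $k$. This is impossible since $\vx$ is $\ell$-extreme, and the claim follows.

Let $\vz'$ be $\vz$ with the entries in $J$ replaced by $0$. Then $\vz-\vz'$ is supported on $J$, so $\vz-\vz'=G_JM(\vz-\vz')$. By \eqref{eq:carry}, $M\vz=\vb-uC+tC$ for some $C\in\Gamma$. Therefore
\[
\vz=\bigl(\vz'+G_J(\vb-uC-M\vz')\bigr)+t\,G_JC .
\]
The $X$-part of this equation reads $X=P+tQ$, where $P,Q\in\frac1d\Z[u]^n$ are determined by the triple $(J,\vz',C)$. Hence $\vx=X(t)$ is the value at $t$ of the polynomial vector $P+uQ$.

Finally, $J\subseteq\{1,\dots,N\}$, the integer vector $\vz'$ satisfies $\|\vz'\|<\ell H$, and $C\in\Gamma$. So the triple lies in a finite set that does not depend on $t$ or $\vx$. Let $F_\ell$ be the set of the corresponding vectors $P+uQ$.
\end{proof}

This completes the proof of Theorem \ref{GF}.

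\begin{remark}
The period can be made explicit. For nonempty independent $J$, some $|J|\times|J|$ submatrix of $M$ with columns $J$ is invertible, and we may take $G_J$ to be its inverse padded with zeros. So the least common multiple of the nonzero minors of $M$ is a period of $f_\ell$ for every $\ell$ and every $\vc$.
\end{remark}

\begin{remark}
For an example, maximize $x$ subject to $x\ge0$ and $(2t+1)x\le t^2$, with $t\ge3$. At the optimum $x$ is a single digit, the second constraint has slack $s_0+s_1t$, and its carry is $1+u$. That row of \eqref{eq:carry} says that $x+s_0=t$ and $2x+s_1=t-1$. Both slacks tend to infinity with $t$, but the digit $s_1$ stays small: it is $0$ for odd $t$ and $1$ for even $t$. Solving for the large digits gives the candidates $x=(t-1)/2$ and $x=(t-2)/2$.
\end{remark}

\section{Vertices of the convex hull of the lattice point set}\label{S5}

Calegari and Walker \cite[Theorem 3.5]{CW} proved the next theorem when the $\vv_i(t)$ have size $O(t)$, and conjectured it in general. Shen \cite[Theorem 5.2]{Shen} settled the conjecture by reducing it to their case. We obtain it directly from Theorem \ref{FC}.

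\begin{theorem}\label{hull}
Let $\vv_1,\dots,\vv_k\in\Q(u)^n$, and for $t\gg0$ let $L(t)$ be the set of lattice points in the convex hull of $\vv_1(t),\dots,\vv_k(t)$. There is a positive integer $d$ with the following property. For each residue class modulo $d$ there is a finite set $U\subset\Q[u]^n$ such that, for $t\gg0$ in the class, the vertices of the convex hull of $L(t)$ are exactly the points $\vp(t)$ with $\vp\in U$.
\end{theorem}

We need to pass from points to inequalities. This step is well known (compare \cite[Section 2.1]{CLS}), and we include a proof by Fourier--Motzkin elimination.

\begin{proposition}\label{FM}
For any $\vv_1,\dots,\vv_k\in\Q(u)^n$ with $k\ge0$, there are $A$ and $\vb$ with entries in $\Z[u]$ such that, for $t\gg0$, the convex hull of the $\vv_i(t)$ is $\{\vx\in\R^n\mid A(t)\vx\le\vb(t)\}$.
\end{proposition}

\begin{proof}
The convex hull is the set of $\vx$ for which the system
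\[
\vx=\sum_i\lambda_i\vv_i(t),\qquad \sum_i\lambda_i=1,\qquad \lambda_i\ge0
\]
has a real solution. Regard this as a finite system of weak linear inequalities whose coefficients are rational functions of $t$. For $t\gg0$ the signs of the coefficients are fixed. So each inequality is, independently of $t$, a lower bound on $\lambda_k$, an upper bound on $\lambda_k$, or free of $\lambda_k$. To eliminate $\lambda_k$, keep those of the third kind, and require each lower bound to be at most each upper bound. The new system again has rational functions as coefficients. Eliminate all the $\lambda_i$ in this way, and multiply by the square of a common denominator in $\Z[u]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hull}]
By Proposition \ref{FM}, Theorem \ref{FC} applies to $L(t)$ and provides $d$. Fix a residue class modulo $d$, take $F$ from Lemma \ref{feas} with $\ell=1$, and let $t\gg0$ lie in the class. A vertex of the convex hull of $L(t)$ lies in $L(t)$ and is not the midpoint of two other points of $L(t)$, so it is $1$-extreme. Hence $L(t)$ has the same convex hull as the distinct points $\vp(t)$ with $\vp\in F$.

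Such a point $\vp(t)$ is a vertex exactly when it is outside the convex hull of the points $\vq(t)$ with $\vq\in F\setminus\{\vp\}$. By Proposition \ref{FM} again, this is decided by the signs of finitely many polynomials in $t$, so it is eventually true or eventually false. Let $U$ consist of the $\vp$ for which it is eventually true.
\end{proof}

\end{document}
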